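\documentclass[fleqn,11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\hi}{\hat\imath}
\newcommand{\hj}{\hat\jmath}
\newcommand{\hp}{\hat p}
\newcommand{\Ht}{\hat t}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\cnt}[1]{\#\{\text{#1}\}}
\newcommand{\why}[1]{\tag*{\small (#1)}}

\title{Unit-Monge distance multiplication:\\
A greedy algorithm with a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The central theorem in Tiskin's theory of semi-local string comparison
states that two simple (sub)unit-Monge matrices of size $n$, given by their
(sub)permutations, can be multiplied over the $(\min,+)$-semiring in time
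$O(n\log n)$. The established proofs use divide-and-conquer, and have to
analyse how two partial products fit together. We obtain the theorem from a
greedy rule that produces the product one row at a time. Its correctness
comes down to one counting inequality and an induction with two cases. Its
implementation is a binary tree with four numbers per node. The proof uses no
result on Monge matrices, treats permutations and subpermutations alike, and
shows at the same time that both classes are closed under the product. As a
by-product, the running time drops to $O(n\log n/\log\log n)$ on a word RAM.
\end{abstract}

\section{Introduction}

Semi-local string comparison extends the longest common subsequence problem
by comparing each input string with all substrings of the other, and all
prefixes of each with all suffixes of the other. Tiskin \cite{Tiskin:07}
showed that the resulting scores are encoded by a single permutation, and
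that concatenating strings corresponds to a certain product of permutations.
This product is defined by $(\min,+)$-multiplication of simple unit-Monge
matrices. In algebra it is known as the Demazure, or $0$-Hecke, product (see
Pflueger \cite{Pflueger:22}).

The main algorithmic theorem of \cite{Tiskin:07} is that the product can be
computed in time $O(n\log n)$. The algorithms given there for permutation
strings, circle graphs and compressed strings rest on it. This note gives a
short self-contained proof of that theorem, by a different algorithm.

The plan is as follows. In Section~\ref{s-prelim}, we define the product. In
Section~\ref{s-mult}, we state the theorem, discuss earlier work, and give
the complete proof. In Section~\ref{s-speedup}, on which the proof does not
depend, we speed the algorithm up by a factor of $\log\log n$.

\section{Preliminaries}
\label{s-prelim}

In this section, we recall the few definitions that we need from
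\cite{Tiskin:07}, keeping the notation of that work.

\subsection{Indices and permutation matrices}

For integers $l\le r$, we write
\begin{gather*}
[l:r]=\{l,l+1,\ldots,r\}\qquad
\ang{l:r}=\{l+\tfrac12,l+\tfrac32,\ldots,r-\tfrac12\}
\end{gather*}
Half-integer variables carry hats, and $\hi^\pm=\hi\pm\frac12$. The minimum
of the empty set is $\infty$. Operations on $O(\log n)$-bit numbers take
unit time.

\begin{definition}
A \emph{subpermutation matrix} of size $n$ is a zero-one matrix with rows and
columns indexed by $\ang{0:n}$, in which no two nonzeros share a row or a
column. It is a \emph{permutation matrix} if it has $n$ nonzeros.
\end{definition}

\subsection{Distribution matrices and the distance product}

\begin{definition}
The \emph{distribution matrix} of a subpermutation matrix $P$ is given by
\begin{gather*}
P^\Sigma(i,j)=\#\{(\hi,\hj): P(\hi,\hj)=1,\ \hi>i,\ \hj<j\}
\end{gather*}
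for $i,j\in[0:n]$. Distribution matrices of (sub)permutation matrices are
called \emph{simple (sub)unit-Monge}.
\end{definition}

Matrix $P$ is determined by $P^\Sigma$, since each of its elements is an
alternating sum of the four surrounding elements of $P^\Sigma$.

\begin{definition}
The \emph{implicit distance product} $P_A\boxdot P_B=P_C$ is defined by
\begin{gather}
\label{eq-product}
P_C^\Sigma(i,k)=\min_{j\in[0:n]}\bigl(P_A^\Sigma(i,j)+P_B^\Sigma(j,k)\bigr)
\end{gather}
for all $i,k\in[0:n]$.
\end{definition}

We do not assume that a subpermutation matrix $P_C$ satisfying
\eqref{eq-product} exists. This will be part of the conclusion.

\section{Unit-Monge distance multiplication}
\label{s-mult}

In this section, we prove the multiplication theorem.
Section~\ref{s-theorem} gives its statement and background.
Section~\ref{s-sweep} describes the algorithm and proves it correct, and
Section~\ref{s-tree} supplies its data structure.

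\subsection{The multiplication theorem}
\label{s-theorem}

The following statement combines Tiskin's multiplication theorem
\cite[Section~3.4]{Tiskin:07} with his closure theorem
\cite[Section~3.1]{Tiskin:07}; see also \cite{Tiskin:15}.

\begin{theorem}
\label{th-main}
Let $P_A$, $P_B$ be (sub)permutation matrices of size $n$. There is a
(sub)permutation matrix $P_C$ with $P_A\boxdot P_B=P_C$. Its nonzeros can be
computed from those of $P_A$, $P_B$ deterministically, in time $O(n\log n)$
and memory $O(n)$.
\end{theorem}

Tiskin's proof first establishes closure. It then halves the range of $j$ in
\eqref{eq-product}, compresses the two subproblems, and solves them
recursively. To combine the solutions, it shows that the difference of the
two partial minima is monotone, traces the staircases along which this
difference changes sign, and determines by a case analysis which nonzeros
survive and which are created. Subpermutations are reduced to permutations
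by padding.

The same time bound was obtained by Sakai \cite{Sakai:11}. Russo
\cite{Russo:12} treated the wider class of core-sparse Monge matrices, at the
cost of extra logarithmic factors. Gawrychowski, Gorbachev and Kociumaka
\cite{GGK:25} removed these factors by extending Tiskin's recursion to that
class. Their more elementary analysis relies on the monotonicity of the
minimising index and on a bound for the size of the product's core. Koo
\cite{Koo:24} gave a multiway version of the recursion. Li et al.\
\cite{Li+:23} described the product without recursion, by ``hopping''
operators; executed directly, these take at least quadratic time in the worst
case.

We now give a proof that needs none of the steps listed above. Its
ingredients have precedents in other settings. A bottom-to-top sweep of the
rows was used by Gawrychowski \cite{Gawrychowski:12} to multiply a unit-Monge
matrix by a single vector (see \cite[Section~3.3]{Tiskin:07}). Our selection
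rule is the greedy rule for scheduling unit jobs with deadlines (see Lawler
\cite{Lawler:76}), applied as time slots become available one by one. In this
dynamic form, it is the rule by which Demaine, Iacono and Langerman
\cite{DIL:07} insert a deletion into the past of a priority queue; the zeros
of our vector $h$ are their ``bridges''. Trees of sums and prefix minima are
standard (see e.g.\ \cite{DIL:07,NS:14}). What we contribute is the
observation that this rule computes $P_A\boxdot P_B$, and a direct proof of
that fact. No result of these works is assumed.

\subsection{The greedy sweep}
\label{s-sweep}

We call the indices $\Ht\in\ang{0:n}$ \emph{items}, and picture them from
left to right on the number line. The \emph{key} $b(\Ht)$ of an item is the
column of the nonzero in row $\Ht$ of $P_B$, or $\infty$ if that row is zero.
The finite keys are distinct, and
\begin{gather}
\label{eq-b}
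P_B^\Sigma(j,k)=\cnt{items right of $j$ with key less than $k$}
\end{gather}

\begin{algorithm}[\textbf{Implicit distance product: The greedy sweep}]
\label{alg-sweep}\leavevmode
\begin{description}
\item[Input:] nonzeros of subpermutation matrices $P_A$, $P_B$ of size $n$.
\item[Output:] nonzeros of $P_C=P_A\boxdot P_B$.
\item[Description.]
We keep a set of \emph{marked} items, initially empty, and an integer vector
$h$ over $[0:n]$, initially zero. We go through the rows of $P_A$ in
decreasing order of index, skipping zero rows. A row with nonzero $(\hi,\hp)$
is processed in three steps.
\begin{enumerate}
\item \emph{Raise.} Add $1$ to $h(j)$ for all $j>\hp$.
\item \emph{Select.} Let $z$ be the rightmost zero of $h$. Find the minimum
key among the unmarked items right of $z$.
\item \emph{Mark.} If this minimum is finite, let $\Ht$ be the item attaining
it. Mark $\Ht$, subtract $1$ from $h(j)$ for all $j>\Ht$, and output the
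nonzero $(\hi,b(\Ht))$.
\end{enumerate}
\item[Cost analysis.]
By Lemma~\ref{lm-tree} below, a row takes time $O(\log n)$. The total is
$O(n\log n)$, in memory $O(n)$.
\end{description}
\end{algorithm}

The value $h(0)=0$ never changes, so $z$ exists. The marking step decreases
$h$ only to the right of $z$, where it is positive. Hence $h\ge0$ throughout.

\begin{example}
Let $n=4$. From top to bottom, let the nonzeros of $P_A$ be in columns $0.5$,
$2.5$, $3.5$, $1.5$, and those of $P_B$ in columns $2.5$, $1.5$, $3.5$,
$0.5$. The sweep runs as follows.
\begin{center}
\begin{tabular}{|cc|c|cc|c|c|}
\hline
$\hi$ & $\hp$ & $h$ after raising & $z$ & $\Ht$ & $h$ after marking & output\\
\hline
3.5 & 1.5 & 0 0 1 1 1 & 1 & 3.5 & 0 0 1 1 0 & $(3.5,0.5)$\\
2.5 & 3.5 & 0 0 1 1 1 & 1 & 1.5 & 0 0 0 0 0 & $(2.5,1.5)$\\
1.5 & 2.5 & 0 0 0 1 1 & 2 & 2.5 & 0 0 0 0 0 & $(1.5,3.5)$\\
0.5 & 0.5 & 0 1 1 1 1 & 0 & 0.5 & 0 0 0 0 0 & $(0.5,2.5)$\\
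\hline
\end{tabular}
\end{center}
\end{example}

\begin{lemma}
\label{lm-sweep}
The matrix $P_C$ output by Algorithm~\ref{alg-sweep} satisfies
\eqref{eq-product}.
\end{lemma}

\begin{proof}
Fix $k\in[0:n]$, and call an item \emph{low} if its key is less than $k$. Let
\emph{stage $i$} be the moment when exactly the rows $\hi>i$ have been
processed. At this stage, by construction,
\begin{gather}
\label{eq-a}
P_A^\Sigma(i,j)=h(j)+\cnt{marked items left of $j$}\\
\label{eq-c}
P_C^\Sigma(i,k)=\cnt{marked low items}
\end{gather}
Therefore, for every $j\in[0:n]$,
\begin{gather*}
P_A^\Sigma(i,j)+P_B^\Sigma(j,k)={}
\why{by \eqref{eq-a}, \eqref{eq-b}}\\
h(j)+\cnt{marked, left of $j$}+\cnt{low, right of $j$}\ge{}
\why{term by term}\\
0+\cnt{marked low, left of $j$}+\cnt{marked low, right of $j$}={}
\why{by \eqref{eq-c}}\\
P_C^\Sigma(i,k)
\end{gather*}
Equality holds if $j$ satisfies the following conditions, in which case we
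call $j$ \emph{tight}:
\begin{itemize}
\item[(a)] $h(j)=0$;
\item[(b)] every marked item left of $j$ is low;
\item[(c)] every low item right of $j$ is marked.
\end{itemize}
It remains to show that every stage has a tight index. Initially, $n$ is
tight. Suppose that $j$ is tight just before a row with nonzero $(\hi,\hp)$
is processed, and let $z$ be the zero selected for this row.

\smallskip\noindent
\emph{Case 1: a low item $\Ht$ gets marked.}
Then $j$ stays tight. Marking a low item preserves (b) and (c). Since $\Ht$
was unmarked, (c) gives $z<\Ht<j$. As $z$ is the rightmost zero after
raising, $h(j)$ must have been raised from $0$ to $1$. Marking $\Ht$ returns
it to $0$.

\smallskip\noindent
\emph{Case 2: no low item gets marked.}
Then $j'=\min(j,z)$ is tight afterwards. By the selection rule, no unmarked
low item lies right of $z$. Thus (c) holds for $z$ as well as for $j$, and so
for $j'$. Raising makes $h$ positive to the right of $\hp$, so $\hp>z$. The
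newly marked item, if any, is also right of $z$. Hence the row changes
neither the values of $h$ on $[0:z]$, nor the marks left of $z$. It follows
that $h(j')=0$, and that $j'$ inherits (b) from $j$.
\end{proof}

\subsection{The selection tree}
\label{s-tree}

\begin{lemma}
\label{lm-tree}
After initialisation in time $O(n)$, each step of Algorithm~\ref{alg-sweep}
can be performed in time $O(\log n)$, using memory $O(n)$.
\end{lemma}

\begin{proof}
Take a fixed balanced binary tree whose leaves are the items, in order. For a
node with leaf set $\ang{l:r}$, let $y$ be the rightmost point at which $h$
attains its minimum over $[l:r]$. The node stores four numbers:
\begin{alignat*}{2}
s&=h(r)-h(l) &\qquad u&=\text{minimum key of an unmarked item in $\ang{l:r}$}\\
m&=h(y)-h(l) & v&=\text{minimum key of an unmarked item in $\ang{y:r}$}
\end{alignat*}
Vector $h$ itself is not stored. At a leaf, $(m,v)=(0,u)$ if $s>0$, and
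$(m,v)=(s,\infty)$ otherwise. At an internal node, let the left and right
children store $(s',m',u',v')$ and $(s'',m'',u'',v'')$. Relative to $h(l)$,
the minima of $h$ over the two halves are $m'$ and $s'+m''$. Hence
\begin{gather*}
s=s'+s''\qquad u=\min(u',u'')\\
(m,v)=
\begin{cases}
\bigl(m',\min(v',u'')\bigr) & \text{if $m'<s'+m''$}\\
(s'+m'',v'') & \text{otherwise}
\end{cases}
\end{gather*}
Initially, leaf $\Ht$ has $s=0$, $u=b(\Ht)$, and the tree is filled in
bottom-up.

Raising adds $1$ to $s$ at leaf $\hp$. Marking subtracts $1$ from $s$ and
sets $u=\infty$ at leaf $\Ht$. In both cases, we recompute that leaf and its
$O(\log n)$ ancestors. Since $h\ge0$ and $h(0)=0$, the root has $y=z$, so
selection just reads $v$ at the root. The item with this key is looked up in
an array listing the nonzeros of $P_B$ by column.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Algorithm~\ref{alg-sweep} outputs at most one nonzero per row. It outputs at
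most one per column, since the finite keys are distinct and no item is marked
twice. Thus $P_C$ is a subpermutation matrix. It is the required product by
Lemma~\ref{lm-sweep}, and Lemma~\ref{lm-tree} gives the time and memory
bounds. If $P_A$, $P_B$ are permutation matrices, then $P_C$ has
$P_C^\Sigma(0,n)=\min_j\bigl(j+(n-j)\bigr)=n$ nonzeros, so it is a
permutation matrix too.
\end{proof}

\section{The word RAM speedup}
\label{s-speedup}

The proof of Theorem~\ref{th-main} is now complete. In this section, we
observe that the sweep runs faster when the binary tree is replaced by wider
ones. We are not aware of an earlier $o(n\log n)$ bound for the product. For
Bruhat comparability, which reduces to one product
\cite[Section~3.6]{Tiskin:07}, we recall the bound below being attributed to
Gawrychowski in Tiskin's lectures.

The techniques are known: small packed corrections with periodic rebuilding
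go back to Dietz \cite{Dietz:89}, and wide trees for range minima appear in
\cite{BDR:11,NS:14}. We use one published result, due to P\v{a}tra\c{s}cu and
Thorup \cite{PT:14}. On a RAM with $w$-bit words, a set of $w^{O(1)}$
one-word integers can be maintained deterministically in linear memory, with
constant time per insertion, deletion and rank query. The rank of $x$ is the
number of set elements less than $x$.

\begin{theorem}
On a RAM with $\Theta(\log n)$-bit words and standard operations, including
multiplication, the running time in Theorem~\ref{th-main} can be reduced to
$O(n\log n/\log\log n)$.
\end{theorem}

\begin{proof}
Let $n$ be large and $D=\lceil\sqrt{\log n}\,\rceil$. An array of at most $D$
integers of magnitude $O(D)$ can be \emph{packed} into $O(D\log D)=o(\log n)$
bits. Any polynomial-time function of a constant number of such arrays can be
tabulated in time $o(n)$, and then evaluated by one lookup. We use two trees
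of degree at most $D$, each with $O(n/D)$ internal nodes and height
$O(\log n/\log\log n)$. Both are initialised in time $O(n)$. It suffices to
perform each step of the sweep in amortised constant time per tree level.

\smallskip\noindent
\emph{Finding $z$.}
The leaves of the first tree are the indices in $[0:n]$. Let $\mu(c)$ denote
the minimum of $h$ over the leaves of node $c$. Each internal node keeps an
ordinary array $g$ and a packed array $e$, both initially zero, such that
$g(c)+e(c)-\mu(c)$ is the same for all its children $c$. It also keeps the
packed array $\bar g=\min(g,2D+1)$.

Suppose that $\varepsilon=\pm1$ is added to $h(j)$ for all $j\ge j_0$. Each
$\mu(c)$ changes by $0$ or $\varepsilon$. Unless a node is an ancestor of
$j_0$, all its children change equally, and it needs no update. We visit the
ancestors bottom-up. At each one, we know the change in $\mu$ for the child
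on the path. We add this change to that child's entry of $e$, and add
$\varepsilon$ to the entries right of it. The resulting change in $\min(g+e)$
is the node's own change in $\mu$, which is passed to its parent. After every
$D$ visits to a node, we spend time $O(D)$ to replace $g$ by $g+e-\min(g+e)$,
reset $e$ to zero, and recompute $\bar g$.

Thus $\min g=0$ and $|e(c)|\le D$ at all times. Hence $\min(g+e)\le D$,
whereas $\bar g(c)+e(c)>D$ whenever $\bar g(c)\ne g(c)$. It follows that
$g+e$ and $\bar g+e$ have the same minimum, attained at the same children.
Apart from rebuilding, a visit therefore takes $O(1)$ lookups. To find $z$,
we descend from the root, choosing by lookup the rightmost child that attains
the minimum.

\smallskip\noindent
\emph{Finding the minimum key.}
The leaves of the second tree are the items. The value of item $\Ht$ is
$2b(\Ht)$ if it is unmarked and has a finite key, and $2(n+\Ht)$ otherwise.
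The values are thus distinct integers, and those above $2n$ stand for
$\infty$. Each node stores the minimum value of its leaves. An internal node
also keeps its children's minima in the structure of \cite{PT:14}, and their
ranks in a packed array.

When an item is marked, we visit its ancestors bottom-up. At each one, at
most one child's minimum has changed. A deletion, an insertion and a rank
query give the new rank of that child. Lookups then update the packed ranks
and identify the child of least rank.

The items right of $z$ are the leaf $z^+$ and, for each of its ancestors, the
leaves of the children to the right of the path. One lookup per ancestor
finds the child of least rank among these. Comparing the resulting candidates
gives the minimum key.
\end{proof}

\section{Conclusions}

We have derived both the closure of simple (sub)unit-Monge matrices under
distance multiplication, and the $O(n\log n)$ bound for computing their
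product, from a single greedy sweep. The sweep is on-line: once $P_B$ is
known, Algorithm~\ref{alg-sweep} outputs each row of the product in
worst-case time $O(\log n)$, before reading the next row of $P_A$. We do not
know whether the product can be computed in linear time.

\begin{thebibliography}{99}

\bibitem{BDR:11}
G.~S. Brodal, P.~Davoodi, and S.~S. Rao.
Path minima queries in dynamic weighted trees.
In \emph{Proceedings of WADS}, 2011.

\bibitem{DIL:07}
E.~D. Demaine, J.~Iacono, and S.~Langerman.
Retroactive data structures.
\emph{ACM Transactions on Algorithms}, 3(2), 2007.

\bibitem{Dietz:89}
P.~F. Dietz.
Optimal algorithms for list indexing and subset rank.
In \emph{Proceedings of WADS}, 1989.

\bibitem{Gawrychowski:12}
P.~Gawrychowski.
Faster algorithm for computing the edit distance between SLP-compressed
strings.
In \emph{Proceedings of SPIRE}, 2012.

\bibitem{GGK:25}
P.~Gawrychowski, E.~Gorbachev, and T.~Kociumaka.
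Core-sparse Monge matrix multiplication: Improved algorithm and applications.
In \emph{Proceedings of ESA}, LIPIcs 351, article 74, 2025.
arXiv:2408.04613.

\bibitem{Koo:24}
J.~Koo.
An optimal MPC algorithm for subunit-Monge matrix multiplication, with
applications to LIS.
arXiv:2404.13486, 2024.

\bibitem{Lawler:76}
E.~L. Lawler.
\emph{Combinatorial Optimization: Networks and Matroids}.
Holt, Rinehart and Winston, 1976.

\bibitem{Li+:23}
T.~Li, S.~Oh, E.~Richmond, G.~Yan, and K.~You.
Demazure product of permutations and hopping.
arXiv:2303.03618, 2023.

\bibitem{NS:14}
G.~Navarro and K.~Sadakane.
Fully functional static and dynamic succinct trees.
\emph{ACM Transactions on Algorithms}, 10(3), 2014.

\bibitem{PT:14}
M.~P\v{a}tra\c{s}cu and M.~Thorup.
Dynamic integer sets with optimal rank, select, and predecessor search.
In \emph{Proceedings of FOCS}, pages 166--175, 2014. arXiv:1408.3045.

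\bibitem{Pflueger:22}
N.~Pflueger.
An extended Demazure product on integer permutations via min-plus matrix
multiplication.
arXiv:2206.14227, 2022.

\bibitem{Russo:12}
L.~M.~S. Russo.
Monge properties of sequence alignment.
\emph{Theoretical Computer Science}, 423, 2012.

\bibitem{Sakai:11}
Y.~Sakai.
A fast algorithm for multiplying min-sum permutations.
\emph{Discrete Applied Mathematics}, 159, 2011.

\bibitem{Tiskin:07}
A.~Tiskin.
Semi-local string comparison: Algorithmic techniques and applications.
arXiv:0707.3619, 2007, with later revisions.

\bibitem{Tiskin:15}
A.~Tiskin.
Fast distance multiplication of unit-Monge matrices.
\emph{Algorithmica}, 71, 2015. Preliminary version in SODA 2010.

\end{thebibliography}

\end{document}
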